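\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\def\E{\mathbb{E}}
\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\T{\mathbb{T}}
\def\P{\mathbb{P}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{A short proof that Freiman homomorphisms\\ on sparse random sets are affine}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Conlon and Gowers proved that if a subset $U$ of an Abelian group $G$ of order $n$ is formed by keeping each element independently with probability $Cn^{-2/3}(\log n)^{1/3}$, then with high probability every Freiman homomorphism on $U$ extends to $G$. We give a short proof of this theorem, in which their transference principle is replaced by Janson's inequality and a union bound.
\end{abstract}

\section{Introduction}

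Let $G$ and $H$ be Abelian groups. An \emph{additive quadruple} in a set $U\subset G$ is a quadruple $(x,y,z,w)\in U^4$, possibly with repeated entries, such that $x+y=z+w$. A function $\phi:U\to H$ \emph{respects} this quadruple if $\phi(x)+\phi(y)=\phi(z)+\phi(w)$, and it is a \emph{Freiman homomorphism} if it respects every additive quadruple in $U$. The obvious examples are the restrictions to $U$ of \emph{affine} maps, by which we mean maps $x\mapsto\gamma(x)+h$ with $\gamma:G\to H$ a group homomorphism and $h\in H$. When $U=G$ there are no others.

How sparse can a random set be while still having only the obvious examples? Let us call a subset of a finite set \emph{$p$-random} if it contains each element independently with probability $p$. Fiz Pontiveros~\cite{F13} showed that for subsets of $\Z_N$ it is enough to take $p=N^{-1/2+\epsilon}$, for any fixed $\epsilon>0$. On the other hand, if $p$ is a small multiple of $N^{-2/3}(\log N)^{1/3}$, then the set is likely to have elements that lie in no non-trivial additive quadruple, and at such elements a Freiman homomorphism can be altered freely. Conlon and Gowers~\cite{CG17} showed that this obstruction gives the correct order of magnitude.

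\begin{theorem}[Conlon and Gowers]\label{thm:cyclic}
There is a constant $C$ such that if $p=CN^{-2/3}(\log N)^{1/3}$ and $U$ is a $p$-random subset of $\Z_N$, then with high probability every Freiman homomorphism from $U$ to $\Z_N$ is the restriction of an affine map.
\end{theorem}

Their proof rests on a transference principle, related to the one in~\cite{CG16} and proved using the Hahn--Banach theorem, which models complex-valued functions on $U$ by bounded functions on the whole group. Fourier analysis and a study of approximate homomorphisms whose values are distributions on the target group then show that a Freiman homomorphism is affine on most of $U$. A separate expansion argument deals with the remaining points.

The purpose of this paper is to give a much shorter proof. We reveal the random set in three rounds, $S$, $V$ and $W$. The first is just large enough that $S+S-S$ is the whole group. The values of a Freiman homomorphism on $S$ then define a function on the whole group that agrees with the homomorphism on $U$, so no transference is needed. The second round is larger than the first by a constant factor. This lets us take a union bound over all the (suitably rounded) ways of assigning values to $S$ and conclude that our function is affine outside a small exceptional set. Finally, we observe that a single exceptional set works for all Freiman homomorphisms at once, so the third round can repair it by the same estimate that we used in the first. The argument gives the general form of the result, \cite[Theorem 1.2]{CG17}, with an explicit constant.

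\begin{theorem}[Conlon and Gowers]\label{thm:main}
Let $G$ be an Abelian group of order $n$ and let $U$ be a $p$-random subset of $G$, where $p\geq 10^6n^{-2/3}(\log n)^{1/3}$. Then with high probability every Freiman homomorphism from $U$ to any Abelian group $H$ is the restriction of an affine map from $G$ to $H$, and so extends to a Freiman homomorphism on $G$.
\end{theorem}

Several ingredients are borrowed. From~\cite{CG17} we keep the plan of proving affineness first on most points and then on all, the use of triple sums, and the devices of composing with a character and taking a union bound over a net of functions of small support. Enumerating the possible values on a small sample is also a familiar technique in property testing~\cite{GGR98}. Lemma~\ref{lem:blr} is a form of the linearity test of Blum, Luby and Rubinfeld~\cite{BLR93}, with the usual majority-vote proof, and Lemma~\ref{lem:universal} adapts the construction of the universal ambient group of a set (see~\cite[Section 5.5]{TV06}). We prove both lemmas in full. Apart from basic facts, the only result we quote is Janson's inequality.

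From now on, $G$ is an Abelian group of order $n$, where $n$ is sufficiently large, logarithms are natural, and
\[\rho=n^{-2/3}(\log n)^{1/3},\]
so that $\rho^3n^2=\log n$. ``With high probability'' means with probability tending to $1$ as $n\to\infty$, uniformly in $G$. Note that $G$ contains exactly $n^3$ additive quadruples.

\section{Two probabilistic estimates}

We use Janson's inequality~\cite{J90} in the following form (see~\cite[Theorem 2.14]{JLR00}).

\begin{lemma}\label{lem:janson}
Let $R$ be a $q$-random subset of a finite set $\Omega$, where $q>0$, and let $(T_i)$ be a non-empty finite family of non-empty subsets of $\Omega$. Put
\[\mu=\sum_i q^{|T_i|}\qquad\text{and}\qquad\Delta=\sum_{(i,j):\,T_i\cap T_j\neq\emptyset}q^{|T_i\cup T_j|},\]
where the second sum is over ordered pairs and includes the terms with $i=j$. Then the probability that $R$ contains none of the $T_i$ is at most $\exp(-\mu^2/2\Delta)$.
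\end{lemma}

Both of our estimates are special cases of the next lemma. Here and later we use the fact that a union of independent $p_i$-random sets is $p'$-random for some $p'\leq\sum_ip_i$, and may therefore be regarded as a subset of a $p$-random set whenever $p\geq\sum_ip_i$.

\begin{lemma}\label{lem:hit}
Let $k\geq3$ and let $F$ be a non-empty subset of $G^k$ whose elements are determined by any $k-1$ of their coordinates. If $1/n\leq q\leq 1/k$ and $X$ is a $kq$-random subset of $G$, then
\[\P[F\cap X^k=\emptyset]\leq\exp\Bigl(-\frac{|F|q^k}{2(1+2^kq^{k-1}n^{k-2})}\Bigr).\]
\end{lemma}

\begin{proof}
Let $R$ be a $q$-random subset of $G\times\{1,\dots,k\}$. We may assume that $X$ contains the projection of $R$ to $G$. For $x\in F$, let $T_x=\{(x_1,1),\dots,(x_k,k)\}$, so that $T_x\subset R$ implies $x\in X^k$. For this family, $\mu=|F|q^k$. Two distinct elements of $F$ agree in at most $k-2$ coordinates, and at most $n^{k-1-j}$ elements agree with a given one in $j\leq k-2$ specified coordinates. Since $qn\geq1$, it follows that
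\[\Delta\leq\mu\Bigl(1+\sum_{j=1}^{k-2}\binom kj n^{k-1-j}q^{k-j}\Bigr)\leq\mu(1+2^kq^{k-1}n^{k-2}).\]
Now apply Lemma~\ref{lem:janson}.
\end{proof}

The first estimate will be used for the rounds $S$ and $W$, and the second for $V$.

\begin{corollary}\label{cor:cover}
Let $E$ be a fixed subset of $G$ of size at least $5n/6$ and let $X$ be a $9\rho$-random subset of $G$. Then, with probability at least $1-n^{-2}$, every element of $G$ can be written as $a+b-c$ with $a,b,c\in E\cap X$.
\end{corollary}

\begin{proof}
Fix $x\in G$ and let $F=\{(a,b,c)\in E^3:a+b-c=x\}$. The equation has $n^2$ solutions in $G^3$, and each variable lies outside $E$ in at most $n^2/6$ of them, so $|F|\geq n^2/2$. Apply Lemma~\ref{lem:hit} with $k=3$ and $q=3\rho$. Since $|F|q^3\geq 12\log n$ and $8q^2n\leq1$, the probability that $F\cap X^3=\emptyset$ is at most $n^{-3}$. Summing over $x$ gives the result.
\end{proof}

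\begin{corollary}\label{cor:quad}
Let $B$ be a fixed set of at least $n^3/36$ additive quadruples in $G$ and let $V$ be a $(4\cdot10^5\rho)$-random subset of $G$. Then $\P[B\cap V^4=\emptyset]\leq e^{-80\rho n}$.
\end{corollary}

\begin{proof}
Apply Lemma~\ref{lem:hit} with $k=4$ and $q=10^5\rho$. Since $q^3n^2\geq1$, we have
\[\frac{|B|q^4}{2(1+16q^3n^2)}\geq\frac{q^4n^3/36}{34q^3n^2}=\frac{qn}{1224}\geq80\rho n.\qedhere\]
\end{proof}

\section{Functions built from a small set are affine almost everywhere}\label{sec:almost}

Throughout this section, $S$ is a fixed subset of $G$ such that
\begin{equation}\label{eq:seed}
|S|\leq10\rho n\qquad\text{and}\qquad S+S-S=G.
\end{equation}
For each $x\in G$, we choose once and for all $a_x,b_x,c_x\in S$ with $x=a_x+b_x-c_x$. Any function $f$ from $S$ to an Abelian group then gives rise to a function $f^*$ on the whole of $G$, defined by
\[f^*(x)=f(a_x)+f(b_x)-f(c_x).\]
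In general, $f^*$ need not agree with $f$ on $S$. However, if $f$ is the restriction of a Freiman homomorphism $\phi$ defined on a set $U\supset S$, then
\begin{equation}\label{eq:agree}
f^*(u)=\phi(u)\quad\text{for every }u\in U,
\end{equation}
because $(a_u,b_u,c_u,u)$ is an additive quadruple in $U$.

Given a function $\psi$ and an additive quadruple $Q=(x,y,z,w)$, write
\[\partial\psi(Q)=\psi(x)+\psi(y)-\psi(z)-\psi(w).\]
Then $\partial f^*(Q)$ is a signed sum of twelve values of $f$, where the points and the signs depend only on $Q$.

The next lemma is the heart of the proof. Although there are infinitely many functions $f$ to consider, we shall see that $100^{|S|}$ of them suffice for the union bound.

\begin{lemma}\label{lem:main}
Let $V$ be a $(4\cdot10^5\rho)$-random subset of $G$. Then the following holds with probability at least $1-e^{-30\rho n}$. For every finitely generated Abelian group $A$ and every $f:S\to A$, if $f^*$ respects all the additive quadruples in $V$, then it respects all but at most $n^3/12$ of the additive quadruples in $G$.
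\end{lemma}

\begin{proof}
Let $\T=\R/\Z$ and write $\|t\|$ for the distance from $t\in\T$ to $0$. For each function $g:S\to\T$ whose values are multiples of $1/100$, let $B_g$ be the set of additive quadruples $Q$ in $G$ with $\|\partial g^*(Q)\|\geq1/10$. There are $100^{|S|}\leq e^{50\rho n}$ such functions. Therefore, by Corollary~\ref{cor:quad}, with probability at least $1-e^{-30\rho n}$ every $B_g$ of size at least $n^3/36$ meets $V^4$. We show that the conclusion holds whenever this happens.

Suppose that $f:S\to A$ and that $\partial f^*(Q)\neq0$ for more than $n^3/12$ additive quadruples $Q$. Let $\chi:A\to\T$ be a random character, chosen according to Haar measure on the compact dual group of $A$. If $a\in A$ is non-zero, then $\E\cos(2\pi\chi(a))=0$ by orthogonality. The cosine is always at least $-1$, and it exceeds $1/2$ when $\|\chi(a)\|<1/6$, so $\|\chi(a)\|\geq1/6$ with probability at least $1/3$. By averaging, we may fix $\chi$ such that
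\[\|\chi(\partial f^*(Q))\|\geq1/6\]
for at least $n^3/36$ additive quadruples $Q$.

Let $g$ be obtained by rounding each value of $\chi\circ f$ to a nearest multiple of $1/100$. Each of twelve terms then changes by at most $1/200$, so
\begin{equation}\label{eq:round}
\|\partial g^*(Q)-\chi(\partial f^*(Q))\|\leq 0.06\quad\text{for every }Q.
\end{equation}
Since $1/6-0.06>1/10$, we deduce that $|B_g|\geq n^3/36$, and hence that some $Q\in B_g$ lies in $V^4$. For this $Q$ we have $\|\partial g^*(Q)\|\geq 1/10>0.06$, so \eqref{eq:round} implies that $\partial f^*(Q)\neq0$. Thus, there is an additive quadruple in $V$ that $f^*$ does not respect.
\end{proof}

Since $f^*$ is defined on all of $G$, the standard linearity test now applies to it.

\begin{lemma}\label{lem:blr}
Let $A$ be an Abelian group and suppose that $\psi:G\to A$ respects all but at most $n^3/12$ of the additive quadruples in $G$. Then $\psi$ agrees with an affine map on at least $5n/6$ elements of $G$.
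\end{lemma}

\begin{proof}
Write $D_t(x)=\psi(x+t)-\psi(x)$. The hypothesis says that if $x,y,t$ are independent and uniform in $G$, then $\P[D_t(x)\neq D_t(y)]\leq1/12$. Fix $h\in G$. The triple $(x+t,y+t,h-t)$ is also uniform in $G^3$, and
\[D_h(x)=D_t(x)+D_{h-t}(x+t),\qquad D_h(y)=D_t(y)+D_{h-t}(y+t).\]
Therefore, $\P[D_h(x)\neq D_h(y)]\leq1/6$. Fixing a suitable $y$, we obtain $\gamma(h)\in A$ such that $D_h(x)=\gamma(h)$ for all but at most $n/6$ values of $x$.

Given $h,h'\in G$, there is consequently an $x$ for which $D_h(x)=\gamma(h)$, $D_{h'}(x+h)=\gamma(h')$ and $D_{h+h'}(x)=\gamma(h+h')$. As $D_{h+h'}(x)=D_h(x)+D_{h'}(x+h)$, this shows that $\gamma$ is a group homomorphism. By averaging, there is an $x_0$ such that $D_h(x_0)=\gamma(h)$ for at least $5n/6$ values of $h$. Then $\psi$ agrees with the affine map $x\mapsto\psi(x_0)+\gamma(x-x_0)$ at all the corresponding points $x_0+h$.
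\end{proof}

\section{One exceptional set serves for every Freiman homomorphism}

We would like to finish by applying Corollary~\ref{cor:cover} to the set on which $f^*$ agrees with an affine map. For that, the set must be fixed before the last round is revealed, so it cannot be allowed to depend on the Freiman homomorphism. We arrange this by working with a single function $f$ from which all the others can be recovered.

\begin{lemma}\label{lem:universal}
Let $S$ and the operation $f\mapsto f^*$ be as in Section~\ref{sec:almost} and let $V\subset G$. Then there are a finitely generated Abelian group $A$ and a function $f:S\to A$ with the following properties.
\begin{enumerate}
\item The function $f^*$ respects every additive quadruple in $V$.
\item For every set $U$ with $S\cup V\subset U\subset G$ and every Freiman homomorphism $\phi$ from $U$ to an Abelian group $H$, there is a group homomorphism $\theta:A\to H$ such that $\phi=\theta\circ f^*$ on $U$.
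\end{enumerate}
\end{lemma}

\begin{proof}
Let $e:S\to\Z^S$ send each element to the corresponding basis vector, and let $L$ be the subgroup of $\Z^S$ generated by the vectors $\partial e^*(Q)$, where $Q$ runs over the additive quadruples in $V$. Put $A=\Z^S/L$ and $f(s)=e(s)+L$. The first property holds by construction.

Given $\phi$, let $\Theta:\Z^S\to H$ be the homomorphism that takes $e(s)$ to $\phi(s)$ for each $s\in S$. By \eqref{eq:agree}, $\Theta\circ e^*=\phi$ on $U$. In particular, $\Theta(\partial e^*(Q))=\partial\phi(Q)=0$ for every additive quadruple $Q$ in $V$. Hence $\Theta$ vanishes on $L$, and the homomorphism $\theta$ that it induces on $A$ has the second property.
\end{proof}

It remains to put the three rounds together.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $U\supset S\cup V\cup W$, where $S$, $V$ and $W$ are independent, $S$ and $W$ are $9\rho$-random, and $V$ is $(4\cdot10^5\rho)$-random.

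First reveal $S$. By Chebyshev's inequality and Corollary~\ref{cor:cover} with $E=G$, it satisfies \eqref{eq:seed} with high probability. Fix such an $S$, together with the elements $a_x,b_x,c_x$.

Next reveal $V$, and let $f:S\to A$ be given by Lemma~\ref{lem:universal}. By Lemmas~\ref{lem:main} and~\ref{lem:blr}, with high probability there are an affine map $\alpha:G\to A$ and a set $E\subset G$ of size at least $5n/6$ such that $f^*=\alpha$ on $E$. Fix $V$, $\alpha$ and $E$.

Finally reveal $W$. By Corollary~\ref{cor:cover}, with high probability every element of $G$ has the form $a+b-c$ with $a,b,c\in E\cap W$.

Suppose that all three rounds succeed, and let $\phi:U\to H$ be any Freiman homomorphism. Take $\theta$ as in Lemma~\ref{lem:universal}. Then $\beta=\theta\circ\alpha$ is an affine map from $G$ to $H$ that agrees with $\phi$ on $E\cap U$. Given $u\in U$, write $u=a+b-c$ with $a,b,c\in E\cap W\subset E\cap U$. Since $\phi$ and $\beta$ both respect the quadruple $(a,b,c,u)$,
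\[\phi(u)=\phi(a)+\phi(b)-\phi(c)=\beta(a)+\beta(b)-\beta(c)=\beta(u).\]
Thus, $\phi$ is the restriction of $\beta$ to $U$.
\end{proof}

Theorem~\ref{thm:cyclic} is the special case $G=H=\Z_N$.

\section{Concluding remarks}

The last paragraph of the proof uses nothing about $U$ except that it contains $S\cup V\cup W$. We have therefore shown slightly more than we stated: with high probability, the conclusion of Theorem~\ref{thm:main} holds simultaneously for every subset of $G$ that contains $U$.

We have not tried to optimize the constant $10^6$, and the argument as it stands does not settle the finer questions raised in~\cite{CG17}. These concern the \emph{Freiman dimension} of $U\subset\Z_N$, which is the dimension of the space of real-valued Freiman homomorphisms on $U$ modulo the constants. Conlon and Gowers asked how this falls as $p$ grows from order $N^{-2/3}$ to order $N^{-2/3}(\log N)^{1/3}$, and whether it reaches zero at the very moment when every element comes to lie in a non-trivial additive quadruple. Lou, Wang, Wu and Yan~\cite{LWWY26} have recently found the dimension asymptotically when $p=cN^{-2/3}$ and $c$ is a small constant. It would be interesting to see whether a more careful treatment of the third round can answer the question at the other end of the range.

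\begin{thebibliography}{9}

\bibitem{BLR93} M. Blum, M. Luby and R. Rubinfeld, Self-testing/correcting with applications to numerical problems, \emph{J. Comput. System Sci.} {\bf 47} (1993), 549--595.

\bibitem{CG16} D. Conlon and W. T. Gowers, Combinatorial theorems in sparse random sets, \emph{Ann. of Math.} {\bf 184} (2016), 367--454.

\bibitem{CG17} D. Conlon and W. T. Gowers, Freiman homomorphisms on sparse random sets, \emph{Q. J. Math.} {\bf 68} (2017), 275--300.

\bibitem{F13} G. Fiz Pontiveros, Freiman homomorphisms of random subsets of $\Z_N$, \emph{Combin. Probab. Comput.} {\bf 22} (2013), 592--611.

\bibitem{GGR98} O. Goldreich, S. Goldwasser and D. Ron, Property testing and its connection to learning and approximation, \emph{J. ACM} {\bf 45} (1998), 653--750.

\bibitem{J90} S. Janson, Poisson approximation for large deviations, \emph{Random Structures Algorithms} {\bf 1} (1990), 221--229.

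\bibitem{JLR00} S. Janson, T. \L uczak and A. Ruci\'nski, \emph{Random Graphs}, Wiley, New York, 2000.

\bibitem{LWWY26} Z. Lou, G. Wang, M. Wu and Z. Yan, Extending functions on random sets and canonical Rado thresholds, preprint, arXiv:2610.37053.

\bibitem{TV06} T. Tao and V. H. Vu, \emph{Additive Combinatorics}, Cambridge University Press, Cambridge, 2006.

\end{thebibliography}

\end{document}
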